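\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\allowdisplaybreaks[2]

\title{Proof of the Auluck--Chowla--Gupta conjecture\\
on partitions with a given number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p(n,k)$ count the partitions of $n$ with exactly $k$ parts.
In 1942, Auluck, Chowla and Gupta conjectured that $(p(n,k))_{1\le k\le n}$
is unimodal for every $n$. Szekeres proved this in 1953 for all
sufficiently large $n$, and Canfield verified it for $n\le2000$.
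We show that $p(n,k)^2>p(n,k-1)p(n,k+1)$ whenever $n\ge2000$ and
$2\le k\le n-26$, where the constant $26$ is best possible.
This settles the conjecture. We also show that log-concavity does not extend
to total positivity of order three for the number of parts, the rank or the
crank, although their limit densities are totally positive of every order.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.} 05A17, 05A20, 11P82.

\smallskip
\noindent\textbf{Keywords.} Integer partitions; number of parts; unimodality;
log-concavity; total positivity.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The most basic statistics of an integer partition are its number of parts and
its largest part. Write $p(n)$ for the number of partitions of $n$, and
$p(n,k)$ for the number of those with exactly $k$ parts. By conjugation,
$p(n,k)$ also counts the partitions of $n$ with largest part $k$, so that
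\begin{equation}\label{eq:gf}
\sum_{n\ge0}p(n,k)q^n=\frac{q^k}{(q;q)_k},
\qquad (q;q)_k=\prod_{j=1}^k(1-q^j).
\end{equation}
Dyson's \emph{rank} is the difference of these two statistics. As usual,
$N(m,n)$ and $M(m,n)$ count the partitions of $n$ whose rank, respectively
Andrews--Garvan crank, equals $m$.

A finite sequence $(a_k)$ is \emph{unimodal} if it first weakly increases and
then weakly decreases. It is \emph{log-concave} if $a_k^2\ge a_{k-1}a_{k+1}$ at
every interior index. For positive sequences the second property implies the
first.

For the rank and the crank, both properties are now understood. Unimodality,
apart from small $n$ and the extreme values of $m$, is due to Ji and
Zang~\cite{JZ} for the crank and to Bringmann, Man and Rolen~\cite{BMR} for the
rank. Zhou~\cite{Zhou} proved that, for large $n$, both sequences are
log-concave once a fixed number of terms is deleted at each end. Mao, Shi and
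Zhu~\cite{MSZ} recently extended this to all $n$; see also~\cite{MS}.

The corresponding question for the number of parts is much older.
Erd\H os and Lehner~\cite{EL} showed in 1941 that this statistic has a Gumbel
limit law. The following conjecture appeared a year later.

\begin{conjecture}[Auluck, Chowla and Gupta \cite{ACG}]\label{conj:ACG}
For every $n\ge1$, the sequence $p(n,1),p(n,2),\ldots,p(n,n)$ is unimodal.
\end{conjecture}

Erd\H os~\cite{Erdos} located the maximum asymptotically.
Szekeres~\cite{Sz1,Sz2} then developed uniform saddle-point expansions for
$p(n,k)$ and deduced the conjecture for all $n$ beyond an unspecified bound.
Canfield~\cite{Can97} later derived Szekeres' leading term from a recurrence.
In his study of the refinement order on partitions, he established by
exhaustive computation~\cite{Can03} that
\begin{equation}\label{eq:Canfield}
(p(n,k))_{1\le k\le n}\ \text{ is unimodal for every } n\le2000.
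\end{equation}
As far as we know, the gap between these two results has remained open.

Log-concavity cannot hold for all $k$. Indeed,
\begin{equation}\label{eq:stable}
p(n,k)=p(n-k)\qquad\text{for }k\ge n/2,
\end{equation}
and $p(j)^2<p(j-1)p(j+1)$ for odd $j\le25$. On the other hand,
Nicolas~\cite{Nicolas} and DeSalvo and Pak~\cite{DP} proved that
\begin{equation}\label{eq:NDP}
p(j)^2>p(j-1)p(j+1)\qquad\text{for }j\ge26.
\end{equation}
Our main theorem says that these thirteen failures are the only ones. We do not
know of an earlier proof of this, even for sufficiently large $n$.

\begin{theorem}\label{thm:main}
For integers $n\ge2000$ and $2\le k\le n-1$, the inequality
\begin{equation}\label{eq:main}
p(n,k)^2>p(n,k-1)\,p(n,k+1)
\end{equation}
holds if and only if $n-k\notin\{1,3,5,\ldots,25\}$.
\end{theorem}

\begin{theorem}\label{thm:ACG}
Conjecture~\ref{conj:ACG} is true.
\end{theorem}

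Equivalently, the poset of partitions of $n$ under refinement is rank-unimodal
for every $n$. By a theorem of Ellingsrud and Str{\o}mme~\cite{ES}, the Betti
number $b_{2i}$ of the Hilbert scheme of $n$ points in $\mathbb C^2$ equals
$p(n,n-i)$. Hence these even Betti numbers are unimodal for every $n$ as well.

For $n<2000$, Theorem~\ref{thm:ACG} rests on \eqref{eq:Canfield}, which we quote
and have not recomputed. That check takes about two million additions with the
recurrence $p(n,k)=p(n-1,k-1)+p(n-k,k)$. We make no claim about log-concavity
in that range.

Log-concavity is total positivity of order two for the Toeplitz matrix
$(a_{i-j})$. The Gumbel density is totally positive of every
order~\cite{Schoenberg}, and so is the logistic density, which governs the
crank and the rank~\cite{BD,DM}. One might therefore expect
Theorem~\ref{thm:main} and the theorem of~\cite{MSZ} to extend to larger minors.
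This fails already at order three, and it fails far from the ends of the
sequences.

\begin{theorem}\label{thm:TP3}
Let $a_n(m)$ be one of $p(n,m)$, $M(m,n)$ and $N(m,n)$. For every sufficiently
large $n$ there is an integer $m\asymp\sqrt n\log n$ such that
\[
\det\bigl(a_n(m+i-j)\bigr)_{0\le i,j\le2}<0.
\]
\end{theorem}

The proofs in~\cite{Zhou,MSZ} rely on the modular factor $1/(q;q)_\infty$,
which is absent from \eqref{eq:gf}. We use two standard tools instead: the
model of independent geometric multiplicities at Szekeres' saddle point (see
Fristedt~\cite{Fristedt}), and exponential tilting as a route to log-concavity
(see Odlyzko and Richmond~\cite{OR}). The main additional ingredient is
Proposition~\ref{prop:criterion}. It splits a weighted second difference in $k$
into a nonnegative partition count and a single Fourier integral, whose
integrand is $\theta^2$ times a characteristic function. Only the sign of this
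integral matters, so rather crude estimates suffice.

Section~\ref{sec:prelim} contains this criterion and polynomial bounds for
$p(n,k)$. Sections~\ref{sec:small} and~\ref{sec:large} prove \eqref{eq:main} for
$2\le k\le25$ and for $26\le k\le(n+1)/2$, respectively. The three theorems are
proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{A criterion for log-concavity}

Let $2\le k<n$ and $\beta>0$. Put
\[
L=k+1,\qquad x=e^{-\beta},\qquad y=x^L,\qquad \varpi=\frac{ky}{1+ky},
\]
and define
\begin{equation}\label{eq:phi}
\varphi(\theta)=e^{-i(n-k)\theta}\prod_{j=1}^k\frac{1-x^j}{1-x^je^{ij\theta}}.
\end{equation}
Let $\eta_1,\eta_2,Z$ be independent random variables with the following laws.
Each $\eta_j$ is uniform on $[-\frac12,\frac12]$ with probability $1-\varpi$,
and uniform on $[\frac12,k+\frac12]$ with probability $\varpi$. The variable
$Z$ takes the value $l\ge0$ with probability $(1-y)y^l$. Set
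\begin{equation}\label{eq:Xi}
\Xi=\eta_1+\eta_2+LZ,\qquad \chi(\theta)=\E e^{i\theta\Xi}.
\end{equation}

\begin{proposition}\label{prop:criterion}
If $\int_0^\pi\theta^2\Re\bigl(\varphi(\theta)\chi(\theta)\bigr)\dd\theta>0$
for some $\beta>0$, then \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
Put $c=x/(1-y)$ and
\[
\Delta=2p(n,k)-c\,p(n,k-1)-c^{-1}p(n,k+1).
\]
By the inequality of arithmetic and geometric means, it is enough to show that
$\Delta>0$. Let $B(q)=q/(c(1-q^L))$. Then
$c(1-q^k)/q=B(q)^{-1}-cq^{k-1}(1-q)$, so \eqref{eq:gf} gives
\begin{equation}\label{eq:split}
\Delta=[q^{n-k}]\frac{2-B(q)-B(q)^{-1}}{(q;q)_k}
+c\,[q^{n-k}]\frac{q^{k-1}}{(1-q^2)\cdots(1-q^k)}.
\end{equation}
The second term is nonnegative.

On the circle $q=xe^{i\theta}$ we have
\[
B(q)=\frac{(1-y)e^{i\theta}}{1-ye^{iL\theta}}=e^{i\theta}\,\E e^{i\theta LZ}.
\]
With $h=(1+ky)/(1-y)$, we also have
\begin{align*}
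B(q)^{-1}-1&=\frac{(e^{-i\theta}-1)-y(e^{ik\theta}-1)}{1-y}\\
&=\frac{-i\theta}{1-y}
\left(\int_{-1}^0e^{iu\theta}\dd u+y\int_0^ke^{iu\theta}\dd u\right)
=-ih\theta\,e^{-i\theta/2}\,\E e^{i\theta\eta_1}.
\end{align*}
Therefore
\[
2-B(q)-B(q)^{-1}=-\bigl(B(q)^{-1}-1\bigr)^2B(q)=h^2\theta^2\chi(\theta).
\]
Cauchy's formula for the first term of \eqref{eq:split} now yields
\[
\Delta\ge\frac{h^2}{\pi x^{n-k}(x;x)_k}
\int_0^\pi\theta^2\Re\bigl(\varphi(\theta)\chi(\theta)\bigr)\dd\theta>0.
\qedhere
\]
\end{proof}

\subsection{Polynomial bounds}

For every integer $r$, let $P_k(r)=[q^r](q;q)_k^{-1}$, so that
$p(n,k)=P_k(n-k)$. For $d\ge1$, let $g_d(X)=\max(X,0)^d/d!$.

\begin{lemma}\label{lem:poly}
Let $k\ge4$ and $c_k=4+\frac1{24}\sum_{j=5}^kj^2$. For every integer $r$, with
$X=r+k(k+1)/4$, we have
\begin{equation}\label{eq:poly}
g_{k-1}(X)-c_kg_{k-3}(X)\le k!\,P_k(r)\le g_{k-1}(X)+2g_{k-3}(X).
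\end{equation}
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=4$ we have $X=r+5$, and all three expressions
vanish if $X\le0$. For $X\ge1$ we must show that
\[
X^3-24X\le144P_4(r)\le X^3+12X.
\]
This is immediate for $X\le5$. For $X\ge6$ it follows from the classical fact
that $P_4(r)$ is the integer nearest to $(X^3-3X)/144$ for even $r$, and to
$(X^3-12X)/144$ for odd $r$; see \cite[Chapter~6]{AE}.

Let $k\ge5$ and $Y=X-k/2=r+k(k-1)/4$. Write
$\bar g_d=\int_{-1/2}^{1/2}g_d(Y+ku)\dd u$. Then
\[
g_{d+1}(X)-g_{d+1}(X-k)=k\bar g_d,\qquad \bar g_d\ge g_d(Y),
\]
where the inequality holds because $g_d$ is convex. By Taylor's formula,
\[
\bar g_{d+2}-g_{d+2}(Y)
=\frac{k^2}2\int_0^{1/2}\left(\tfrac12-u\right)^2
\bigl(g_d(Y+ku)+g_d(Y-ku)\bigr)\dd u\le\frac{k^2}{24}\bar g_d .
\]
The last step is Chebyshev's integral inequality, since the first factor
decreases in $u$ and the second increases. These estimates and the induction
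hypothesis give
\[
k(\bar g_{k-2}-c_k\bar g_{k-4})\le k!\,P_{k-1}(r)
\le k(\bar g_{k-2}+2\bar g_{k-4}).
\]
Since $P_{k-1}(r)=P_k(r)-P_k(r-k)$, these three quantities are the increments
of the three expressions in \eqref{eq:poly} from $r-k$ to $r$. Summing over
$r,r-k,r-2k,\ldots$ proves \eqref{eq:poly}.
\end{proof}

\section{The case $n\ge2000$ and $2\le k\le25$}\label{sec:small}

\begin{theorem}\label{thm:small}
Inequality \eqref{eq:main} holds for $n\ge2000$ and $2\le k\le25$.
\end{theorem}

\begin{proof}
Put $X_k=n+k(k-3)/4$ and $T_k=X_k^{k-1}/(k!\,(k-1)!)$. The quantity
$X_k/(k-1)=(n-\frac12)/(k-1)+(k-2)/4$ decreases for $2\le k\le25$. In this
range we therefore have
\begin{equation}\label{eq:kX}
\frac{k-1}{X_k}\le\frac{24}{2137.5}.
\end{equation}
We claim that
\begin{equation}\label{eq:T}
p(n,k)\ge0.9706\,T_k\quad(1\le k\le25),\qquad
p(n,k)\le1.0003\,T_k\quad(1\le k\le26).
\end{equation}
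For $k\le3$ this follows from $p(n,1)=1$, $p(n,2)=\lfloor n/2\rfloor$ and
$|p(n,3)-n^2/12|<\frac12$. For $k\ge4$, Lemma~\ref{lem:poly} gives
\[
-c_k\frac{(k-1)(k-2)}{X_k^2}\le\frac{p(n,k)}{T_k}-1
\le\frac{2(k-1)(k-2)}{X_k^2}.
\]
The lower bound in \eqref{eq:T} follows from $c_{25}<233$ and \eqref{eq:kX}.
The upper bound follows from $X_k\ge2000$.

Next, $X_{k+1}-X_k=(k-1)/2$ and $X_k-X_{k-1}=(k-2)/2$. By $1+z\le e^z$ and
\eqref{eq:kX},
\[
\frac{T_k^2}{T_{k-1}T_{k+1}}
=\frac{k+1}{k-1}\cdot\frac{X_k^{2k-2}}{X_{k+1}^kX_{k-1}^{k-2}}
\ge\frac{k+1}{k-1}\exp\left(-\frac{3k-4}{2X_k}\right)
\ge\frac{13}{12}e^{-0.0169}.
\]
Combining this with \eqref{eq:T}, we obtain
\[
\frac{p(n,k)^2}{p(n,k-1)p(n,k+1)}
\ge\left(\frac{0.9706}{1.0003}\right)^2\frac{13}{12}e^{-0.0169}>1.002.
\qedhere
\]
\end{proof}

\section{The case $n\ge2000$ and $26\le k\le(n+1)/2$}\label{sec:large}

Throughout this section $n$ and $k$ lie in the stated range, so $L\ge27$ and
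$n-k\ge1000$. We apply Proposition~\ref{prop:criterion} with the unique
$\beta>0$ such that
\begin{equation}\label{eq:saddle}
\sum_{j=1}^k\frac j{e^{j\beta}-1}=n-k.
\end{equation}
Expanding the logarithm of \eqref{eq:phi} and using \eqref{eq:saddle}, we can
write $\varphi=\rho e^{i\psi}$, where
\begin{equation}\label{eq:Levy}
\log\rho(\theta)+i\psi(\theta)
=\sum_{j=1}^k\sum_{m\ge1}\frac{x^{jm}}m\bigl(e^{ijm\theta}-1-ijm\theta\bigr).
\end{equation}
Let $\kappa_r=\sum_{j\le k}\sum_{m\ge1}(jm)^rx^{jm}/m$. We use the notation
\[
b=\frac1\beta,\qquad v=L\beta,\qquad \sigma^2=\kappa_2,\qquad
s=\beta^2\sigma^2,\qquad t=\frac\theta\beta,\qquad
\tau=\sigma\theta=t\sqrt s .
\]
The function $w(u)=u^2/(4\sinh^2(u/2))$ decreases for $u>0$ and satisfies
$1-u^2/12\le w(u)\le1$. With $w_j=w(j\beta)$, summation over $m$ gives
\begin{equation}\label{eq:cumulants}
s=\sum_{j=1}^kw_j,\qquad
\beta^4\kappa_4=\sum_{j=1}^k\bigl(6w_j^2+j^2\beta^2w_j\bigr).
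\end{equation}
For $J\le k$, put $s_J=w_1+\cdots+w_J$. The lower bound for $w$ and Chebyshev's
sum inequality give
\begin{equation}\label{eq:sJ}
s_J\ge J\left(1-\frac{(J+1)^2\beta^2}{36}\right),\qquad
\sum_{j=1}^Jj^2w_j\le\frac{(J+1)^2}3s_J.
\end{equation}

\subsection{Bounds for the saddle point}

\begin{lemma}\label{lem:saddle}
The following estimates hold.
\begin{enumerate}
\item[\rm(i)] We have $b>24$. If $v\le9$, then $b>32$ and $L^2>1936v$.
\item[\rm(ii)] We have $25\le s\le3.29b$.
\item[\rm(iii)] If $v\le3$, then $s\ge24+2v^2$ and $s\ge14+6v^2$.
\item[\rm(iv)] If $v\ge3$, then $s>2.36b$ and $s>75$. If $v\ge4$, then $s>2.77b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u/(e^u-1)$ decreases from $1$, and its integral over $(0,\infty)$
is $\pi^2/6$. Hence \eqref{eq:saddle} gives $n-k\le\min(kb,\pi^2b^2/6)$. Since
$n-k\ge1000$, we get $b>24$. If $v\le9$ and $b\le32$, then
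\[
n<\frac{\pi^2b^2}6+vb\le\frac{1024\pi^2}6+288<2000,
\]
which is impossible. Thus $v\le9$ implies $b>32$. It then also implies
$2000\le k(b+1)<\frac{33}{32}Lb$, so $L^2=Lbv>1936v$. This proves (i).

Let $I(v)=\int_0^vw(u)\dd u$. Since $w(u)=u^2\sum_{m\ge1}me^{-mu}$, we have
\[
I(v)=\frac{\pi^2}3-\sum_{m\ge1}e^{-mv}\left(v^2+\frac{2v}m+\frac2{m^2}\right)
\ge\frac{\pi^2}3-\frac{v^2+2v+2}{e^v-1}.
\]
In particular, $I(3)>2.399$, $I(4)>2.804$ and $I(9)>3.27$. Monotonicity of $w$
gives
\[
bI(v)-1\le s\le\pi^2b/3<3.29b.
\]
Part (iv) follows, on using $b>32$ for $v\le9$ and $b>24$ for $v>9$.

Finally, let $v\le3$. Then $L\ge\max(27,32v)$ and $s\ge L(1-v^2/36)-1$. If
$v\le27/32$, this gives $s>25.46$, which implies (iii). If $27/32\le v\le3$, it
gives $s\ge32v-8v^3/9-1$. This concave function exceeds $25.46$ at $v=27/32$
and equals $71$ at $v=3$. It therefore dominates the convex functions $25$,
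$24+2v^2$ and $14+6v^2$ on that interval. This proves (iii) and completes the
proof of (ii).
\end{proof}

\subsection{Moment estimates}

\begin{lemma}\label{lem:moments}
We have
\[
\kappa_4\le\frac{\sigma^4}4,\qquad \kappa_3\le\frac{\sigma^3}2,\qquad
\E\Xi\ge0,\qquad \E\Xi^2\le\frac{\sigma^2}5.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the cumulants.}
If $v\le3$, then \eqref{eq:cumulants}, \eqref{eq:sJ} and
Lemma~\ref{lem:saddle}(iii) give $\beta^4\kappa_4\le(6+v^2/3)s\le s^2/4$.

Let $v\ge3$. The function $u^2w(u)$ is unimodal, and its integral over
$(0,\infty)$ is $24\zeta(4)<26$. It is at most $6$, because
$\sinh^2z\ge(z+z^3/6)^2\ge2z^4/3$. By Lemma~\ref{lem:saddle}(iv),
\[
\beta^4\kappa_4\le6s+26b+6\le18s\le s^2/4.
\]
Thus $\kappa_4\le\sigma^4/4$ in both cases. The Cauchy--Schwarz inequality gives
$\kappa_3^2\le\kappa_2\kappa_4\le\sigma^6/4$.

\medskip\noindent
\textbf{Step 2: the variable $\Xi$.}
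Put $\nu=1/(e^v-1)$. Then
\[
\E\eta_1=\frac{\varpi L}2,\qquad
\E\eta_1^2\le\frac1{12}+\frac{\varpi L^2}3,\qquad
\E Z=\nu,\qquad \E Z^2=\nu+2\nu^2.
\]
Hence $\E\Xi\ge0$, and
\[
\E\Xi^2\le\frac16+L^2\left(\frac{2\varpi}3+\frac{\varpi^2}2
+2\varpi\nu+\nu+2\nu^2\right).
\]
Since $\varpi\le1$ and $w(v)=v^2\nu(1+\nu)$, it follows that
\begin{equation}\label{eq:Xi2}
\beta^2\E\Xi^2\le\frac76\varpi v^2+G(v),\qquad
G(v)=\frac{\beta^2}6+2w(v)+\frac{v^2}{e^v-1}.
\end{equation}
The inequality $e^v-1\ge v+v^2/2+v^3/6$ shows that $v^2/(e^v-1)<0.76$, so
$G(v)<2.8$. For $v\le3$, the bound in \eqref{eq:Xi2} is therefore at most
$(14+6v^2)/5\le s/5$.

Let $v\ge3$. The last two terms of $G$ decrease there, so $G(v)<1.5<s/50$.
Also $\varpi\le Ly/(1+Ly)$, which gives
\[
\varpi v^2\le\frac b{e^vv^{-3}+bv^{-2}}.
\]
For $v\ge7$ the denominator exceeds $3$. For $v\le7$ it exceeds the convex
function $f(v)=e^vv^{-3}+32v^{-2}$, which satisfies
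\[
f(4)>2.85,\qquad f(5)>2.467,\qquad -0.038<f'(5)<0.
\]
Thus $f>2.85$ on $[3,4]$ and $f>2.39$ on $[4,7]$. Both $2.85\cdot2.36$ and
$2.39\cdot2.77$ exceed $6.6$, so Lemma~\ref{lem:saddle}(iv) gives
$\varpi v^2<s/6.6$. By \eqref{eq:Xi2},
\[
\beta^2\E\Xi^2<\left(\frac7{39.6}+\frac1{50}\right)s<\frac s5.
\qedhere
\]
\end{proof}

\subsection{The tail of the integral}

We first prove two bounds for $\rho$, one for small $\theta$ and one for large
$\theta$. Put
\[
\gamma=1-\frac{\pi^2}{36}>0.7258,\qquad \ell(u)=\log\coth\frac u2 .
\]

\begin{lemma}\label{lem:rho}
If $1\le J\le k$ and $0<\theta\le\pi/(J+1)$, then
\begin{equation}\label{eq:rho1}
\rho(\theta)\le(1+t^2)^{-\gamma s_J/2}.
\end{equation}
If $0<\theta_0\le0.7$ and $1/\theta_0+0.53\le a\le L$, then
\begin{equation}\label{eq:rho2}
-\log\rho(\theta)\ge\frac12\int_a^L\ell(u\beta)\dd u
\qquad\text{for }\theta_0\le\theta\le\pi.
\end{equation}
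\end{lemma}

\begin{proof}
By \eqref{eq:phi},
\[
-\log\rho(\theta)=\frac12\sum_{j=1}^k
\log\left(1+\frac{\sin^2(j\theta/2)}{\sinh^2(j\beta/2)}\right).
\]
Both bounds use the inequality $\log(1+Az)\ge z\log(1+A)$, valid for $A\ge0$
and $0\le z\le1$.

The $j$th fraction equals $t^2w_jz_j$, where
$z_j=\sin^2(j\theta/2)/(j\theta/2)^2$ lies in $[0,1]$ and is at least
$1-j^2\theta^2/12$. By \eqref{eq:sJ},
\[
-2\log\rho(\theta)\ge\log(1+t^2)\sum_{j=1}^Jw_jz_j
\ge\log(1+t^2)\,s_J\left(1-\frac{(J+1)^2\theta^2}{36}\right).
\]
This proves \eqref{eq:rho1}.

Taking $z=\sin^2(j\theta/2)$ instead, we get
$-\log\rho(\theta)\ge\sum_{j\le k}\ell(j\beta)\sin^2(j\theta/2)$. For
$\theta_0\le\theta\le\pi$ we have
\[
\frac1{2\sin(\theta/2)}\le\frac1{2\sin(\theta_0/2)}\le\frac1{\theta_0}+0.03.
\]
Hence, for every $J\ge1$,
\[
\sum_{j=1}^J\sin^2\frac{j\theta}2
=\frac{2J+1}4-\frac{\sin((J+\frac12)\theta)}{4\sin(\theta/2)}
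\ge\frac12\max(J+1-a,0)=\frac12\sum_{j=1}^J\mu_j,
\]
where $\mu_j$ is the length of $[j,j+1]\cap[a,\infty)$. Since $\ell$ is
positive and decreasing, summation by parts gives
$-\log\rho(\theta)\ge\frac12\sum_{j\le k}\mu_j\ell(j\beta)$. This implies
\eqref{eq:rho2}.
\end{proof}

\begin{proposition}\label{prop:tail}
We have
\[
\int_5^{\pi\sigma}\tau^2\rho(\tau/\sigma)\dd\tau<0.185.
\]
\end{proposition}

\begin{proof}
Put $\theta_1=\max(\beta,\pi/L)$ and $\theta_2=\max(2\beta,\pi/L)$. We show that
the parts of the integral with $\theta\le\theta_1$, with
$\theta_1<\theta\le\theta_2$ and with $\theta>\theta_2$ are less than $0.105$,
$0.02$ and $0.06$, respectively.

\medskip\noindent
\textbf{Step 1: the range $\theta\le\theta_1$, $\tau\ge5$.}
Recall that $z\log(1+\tau^2/z)$ increases with $z$. If $v\le\pi$, then
\eqref{eq:rho1} with $J=k$ and the bound $s\ge25$ give
\[
\rho\le(1+\tau^2/25)^{-9}\le2^{-9}(5/\tau)^9.
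\]
If $v>\pi$, take $J=\lfloor\pi b\rfloor-1\le k$. By \eqref{eq:sJ} and $b>24$,
\[
\frac{\gamma s_J}2\ge\frac{\gamma^2}2\left(\pi-\frac1{12}\right)b>0.805b.
\]
Since $s\le3.29b$, we obtain
\[
\rho\le\left(1+\frac{\tau^2}{3.29b}\right)^{-0.805b}
\le\left(1+\frac{\tau^2}{79}\right)^{-19.3}.
\]
The last expression is less than $1/200$ at $\tau=5$, and its product with
$\tau^9$ decreases for $\tau\ge5$. In both cases $\rho\le(5/\tau)^9/200$. The
contribution of this range is therefore at most $125/1200<0.105$.

\medskip\noindent
\textbf{Step 2: the range $\theta_1<\theta\le\theta_2$.}
If this range is not empty, then $v>\pi/2$ and $1<t\le2$. Take
$J=\lfloor\pi b/2\rfloor-1\le k$. By \eqref{eq:sJ},
\[
\frac{\gamma s_J}2\ge\frac\gamma2\left(1-\frac{\pi^2}{144}\right)
\left(\frac\pi2-\frac1{12}\right)b>\frac b2.
\]
Hence $\rho\le(2t)^{-b/2}$, and the contribution is at most
\[
s^{3/2}\int_1^\infty t^2(2t)^{-b/2}\dd t
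\le\frac{(3.29b)^{3/2}\,2^{-b/2}}{b/2-3}
\le\frac{702}{9\cdot2^{12}}<0.02.
\]

\medskip\noindent
\textbf{Step 3: the range $\theta>\theta_2$ when $v\ge\pi/2$.}
In this step and the next, we apply \eqref{eq:rho2} with
$\theta_0=\theta_2,\,2\theta_2,\,6\theta_2$. This is allowed because
$6\theta_2\le6\pi/27<0.7$.

Here $\theta_2=2\beta$. Since $b>24$, we may take
$a\beta=0.523,\,0.273,\,0.106$ for $t\ge2,\,4,\,12$, respectively. The right
side of \eqref{eq:rho2} equals $b(\Omega(a\beta)-\Omega(v))$, where
\[
\Omega(u)=\frac12\int_u^\infty\ell(z)\dd z
=\sum_{m\text{ odd}}\frac{e^{-mu}}{m^2}
\ge\frac{\pi^2}8-\frac u2\log\frac{2e}u-\frac{u^3}{72}.
\]
The inequality comes from $\ell(z)\le\log(2/z)+z^2/12$. It gives
\[
\Omega(0.523)>0.619,\qquad\Omega(0.273)>0.824,\qquad\Omega(0.106)>1.024,
\]
while the series gives $\Omega(\pi/2)<0.209$ and $\Omega(9)<0.001$.

Put $\lambda=b/32$ if $v\le9$, and $\lambda=b/24$ if $v>9$. Then $\lambda\ge1$
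and $b\le32\lambda$. In either case, $-\log\rho$ is at least $13\lambda$,
$19.5\lambda$ and $24.5\lambda$ for $t\ge2$, $t\ge4$ and $t\ge12$,
respectively. Moreover $s^{3/2}\le1081\lambda^{3/2}$. Splitting the integral at
$t=4$ and $t=12$, we get
\[
s^{3/2}\int_2^{\pi b}t^2\rho\dd t
\le1081\lambda^{3/2}
\bigl(19e^{-13\lambda}+555e^{-19.5\lambda}+340000\lambda^3e^{-24.5\lambda}\bigr).
\]
The right side decreases for $\lambda\ge1$, and it is less than $0.06$ at
$\lambda=1$.

\medskip\noindent
\textbf{Step 4: the range $\theta>\theta_2$ when $v<\pi/2$.}
Now $\theta_2=\pi/L$. Since $L\ge27$, we may take $a=\alpha L$ with
$\alpha=0.34,\,0.18,\,0.075$ for $L\theta\ge\pi,\,2\pi,\,6\pi$, respectively.
By \eqref{eq:rho2} and $\ell(u)\ge\log(2/u)$, we have $\rho\le e^{-LE(\alpha)}$,
where
\[
E(\alpha)=\frac12\left((1-\alpha)\log\frac{2e}v+\alpha\log\alpha\right).
\]
Also $\sigma/L\le\sqrt L/v$, because $s\le L$. The contribution is thus at most
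\[
\Phi(L,v)=\frac{L^{3/2}}{v^3}
\bigl(73e^{-LE(0.34)}+2150e^{-LE(0.18)}+11L^3e^{-LE(0.075)}\bigr).
\]
For real $L\ge27$ and $v\le\pi/2$, each of the three terms increases with $v$.
Each decreases with $L$, since $E(\alpha)>0.22>9/(2L)$. By
Lemma~\ref{lem:saddle}(i), it is therefore enough to bound $\Phi$ on the arc
\[
v=L^2/1936,\qquad27\le L\le44\sqrt{\pi/2}.
\]
On this arc the logarithm of each term is an affine function of $L$ plus
$(1-\alpha)L\log L-c\log L$, with $c=9/2$ or $c=3/2$. Hence $\Phi$ is convex in
$L$ along the arc. Its values at the two endpoints are less than $0.002$ and
$0.04$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for $26\le k\le(n+1)/2$}

\begin{theorem}\label{thm:large}
Inequality \eqref{eq:main} holds for $n\ge2000$ and $26\le k\le(n+1)/2$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:criterion}, it suffices to prove that
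\[
\mathcal I=\int_0^{\pi\sigma}\tau^2\,\Re(\varphi\chi)(\tau/\sigma)\dd\tau>0.
\]

\noindent
\textbf{Step 1: pointwise bounds.}
For $z\ge0$ we have $z^2/2-z^4/24\le1-\cos z\le z^2/2$ and
$-z^3/6\le\sin z-z\le0$. Thus \eqref{eq:Levy} and Lemma~\ref{lem:moments} give
\begin{equation}\label{eq:pointwise}
e^{-\tau^2/2}\le\rho\le e^{-\tau^2/2+\tau^4/96},\qquad
-\frac{\tau^3}{12}\le\psi\le0.
\end{equation}
Since $\psi\,\E\Xi\le0$, we have
$\E(\psi+\theta\Xi)^2\le\tau^6/144+\tau^2/5$. Consequently,
\begin{equation}\label{eq:K}
\Re(\varphi\chi)=\rho\,\E\cos(\psi+\theta\Xi)\ge\rho\max(K(\tau),-1),
\qquad K(\tau)=1-\frac{\tau^2}{10}-\frac{\tau^6}{288}.
\end{equation}
The function $K$ decreases, with $K(2.25)>0$ and $K(2.5)>-0.473$.

\medskip\noindent
\textbf{Step 2: the range $0\le\tau\le2.25$.}
Here the integrand is nonnegative. By \eqref{eq:pointwise}, \eqref{eq:K} and
integration by parts, this range contributes at least
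\[
\int_0^2\tau^2K(\tau)e^{-\tau^2/2}\dd\tau
=\frac{161}{480}\int_0^2e^{-\tau^2/2}\dd\tau+\frac{1673}{720}e^{-2}>0.715,
\]
where we used $\int_0^2e^{-\tau^2/2}\dd\tau>1.196$.

\medskip\noindent
\textbf{Step 3: the range $2.25\le\tau\le5$.}
Let $H(\tau)=\tau^2e^{-\tau^2/2+\tau^4/96}$. Its derivative has the sign of
$\tau^4-24\tau^2+48$. So on $[2,5]$ it first decreases and then increases, and
its maximum on any subinterval is attained at an endpoint. We have the
following upper bounds.
\begin{center}
\begin{tabular}{cccccccccc}
\toprule
$\tau$&2.25&2.5&2.75&3&3.25&3.5&4&4.5&5\\
\midrule
$H(\tau)\le$&0.527&0.413&0.313&0.233&0.172&0.128&0.078&0.059&0.063\\
\bottomrule
\end{tabular}
\end{center}
By \eqref{eq:pointwise} and \eqref{eq:K}, this range contributes at least
\[
-\frac{0.473\cdot0.527+0.413+0.313+0.233+0.172}4
-\frac{0.128+0.078+0.063}2>-0.48.
\]

Proposition~\ref{prop:tail} bounds the remaining range $\tau\ge5$. Altogether,
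\[
\mathcal I>0.715-0.48-0.185>0.
\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Log-concavity and unimodality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:small} and~\ref{thm:large} cover $2\le k\le(n+1)/2$. Every
larger $k$ satisfies $k-1\ge n/2$. By \eqref{eq:stable}, inequality
\eqref{eq:main} then reads $p(j)^2>p(j-1)p(j+1)$ with $j=n-k$. This holds for
$j\ge26$ by \eqref{eq:NDP}. For $1\le j\le25$, the values $p(0),\ldots,p(26)$
show that it holds exactly when $j$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ACG}]
By \eqref{eq:Canfield}, we may assume that $n\ge2000$. By
Theorem~\ref{thm:main}, the ratios $p(n,k+1)/p(n,k)$ strictly decrease for
$1\le k\le n-26$. By \eqref{eq:stable}, they are at most $1$ for
$n-26\le k\le n-1$. Hence the ratios that exceed $1$ form an initial segment,
and the sequence is unimodal.
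\end{proof}

\subsection{Minors of order three}

The notation of Section~\ref{sec:large} is no longer in force.

\begin{proof}[Proof of Theorem~\ref{thm:TP3}]
Put $\varepsilon=\pi/\sqrt{6n}$, and define
\begin{align*}
m&=\lfloor\tfrac32\varepsilon^{-1}\log\varepsilon^{-1}\rfloor,&
\delta&=2e^{-\varepsilon m}&&\text{for the rank and the crank},\\
m&=\lfloor\tfrac52\varepsilon^{-1}\log\varepsilon^{-1}\rfloor,&
\delta&=\varepsilon^{-1}e^{-\varepsilon m}&&\text{for the number of parts}.
\end{align*}
In each case $\delta\asymp\varepsilon^{3/2}$. All estimates below are for
$n\to\infty$.

\medskip\noindent
\textbf{Step 1: a holomorphic approximation.}
With $\mu(z)=\pi\sqrt{\frac23(z-\frac1{24})}$, let
\[
P(z)=\frac{e^{\mu(z)}}{4\sqrt3\,(z-\frac1{24})}\left(1-\frac1{\mu(z)}\right),
\qquad Q(z)=P(z)-P(z-1).
\]
The Hardy--Ramanujan--Rademacher formula gives
$p(j)=P(j)(1+O(e^{-\sqrt j}))$; see \cite[Lemma~2.4]{BMR}. For $|z-n|\le n/2$,
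both $f=P$ and $f=Q$ have no zeros and satisfy
\begin{equation}\label{eq:logder}
\frac{f'(z)}{f(z)}=\frac\pi{\sqrt{6z}}+O(n^{-1}).
\end{equation}
For $P$ this is a direct calculation. For $Q$ it follows from Cauchy's
estimate, because $Q(z)/P(z)=(1+O(\varepsilon))\pi/\sqrt{6z}$ for
$|z-n|\le2n/3$. Integrating \eqref{eq:logder}, we obtain
\begin{equation}\label{eq:shift}
\frac{f(z-d)}{f(z)}=e^{-\varepsilon d}(1+o(1))
\qquad\text{uniformly for }|z-n|,\,|d|\le n^{3/5}.
\end{equation}

We claim that there is a function $F$, holomorphic for $|u|\le1/\varepsilon$
and real for real $u$, such that
\begin{align}
a_n(m+u)&=F(u)\bigl(1+O(\varepsilon^{10})\bigr)
&&\text{for }u=0,\pm1,\pm2,\label{eq:F1}\\
F(u)&=f(n-m-u-c)\bigl(1-\delta e^{-\varepsilon u}+o(\delta)\bigr)
&&\text{uniformly for }|u|\le1/\varepsilon,\label{eq:F2}
\end{align}
where $f\in\{P,Q\}$ and $c\in\{0,1\}$.

For the crank ($k=1$) and the rank ($k=2$), the standard generating functions
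(see~\cite{Zhou}) give
\[
a_n(m+u)=\sum_{j\ge1}(-1)^{j-1}\bigl(p(s_j)-p(s_j-j)\bigr),
\qquad s_j=n-(k-\tfrac12)j^2-(m+u)j+\tfrac j2.
\]
Define $F$ by keeping the terms with $j\le20$ and replacing $p$ by $P$. The
$j$th difference is a sum of $j$ values of $Q$. By \eqref{eq:shift}, it equals
$je^{-(j-1)\varepsilon(m+u)}Q(s_1)(1+o(1))$. This gives \eqref{eq:F2} with
$f=Q$ and $c=k-1$. The omitted terms total
$O(np(s_{21}))=O(\varepsilon^{27}Q(s_1))$, which gives \eqref{eq:F1}.

For the number of parts, we use the inclusion--exclusion formula of Erd\H os
and Lehner~\cite{EL},
\[
p(n,m+u)=\sum_{j\ge0}(-1)^j\sum_{1\le l_1<\cdots<l_j}
p\bigl(n-(j+1)(m+u)-l_1-\cdots-l_j\bigr).
\]
By Bonferroni's inequalities, stopping at $j=20$ causes an error no larger than
the inner sum for $j=21$. For $j\le21$, the terms with $l_j>n^{0.55}$ are
negligible. Indeed, $O(n^{21})$ of them are nonzero, and each is
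$O(e^{-n^{0.05}}p(n-m-u))$ by \eqref{eq:shift} and the monotonicity of $p$.
Define $F$ by keeping the terms with $j\le20$ and $l_j\le n^{0.55}$, and
replacing $p$ by $P$. By \eqref{eq:shift}, the $j$th truncated inner sum
divided by $P(n-m-u)$ is $O(\delta^j)$ for $j\le21$. For $j=1$ it equals
$\delta e^{-\varepsilon u}(1+o(1))$. This proves the claim with $f=P$ and $c=0$.

\medskip\noindent
\textbf{Step 2: the sign of the minor.}
Let $g=-(\log F)''$. By \eqref{eq:logder} and Cauchy's estimates, the factor
$f$ in \eqref{eq:F2} contributes $(1+o(1))3\varepsilon^3/\pi^2$,
$O(\varepsilon^5)$ and $O(\varepsilon^7)$ to $g$, $g'$ and $g''$, respectively,
for $|u|\le2$. The logarithm of the other factor is
$-\delta e^{-\varepsilon u}+o(\delta)$ on a disc of radius $1/\varepsilon$.
Applying Cauchy's estimates again, we obtain
\[
g(u)\sim\frac{3\varepsilon^3}{\pi^2},\qquad g'(u)=O(\delta\varepsilon^3),
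\qquad g''(u)\sim\delta\varepsilon^4\qquad(-2\le u\le2).
\]
The same three estimates hold on $[-1,1]$ for
\[
\Lambda(u)=\log\frac{F(u)^2}{F(u-1)F(u+1)}=\int_{-1}^1(1-|z|)g(u+z)\dd z.
\]
Put $D(u)=F(u)^2-F(u-1)F(u+1)=F(u)^2(1-e^{-\Lambda(u)})$. On $[-1,1]$ we have
\[
(\log D)''=-2g+\frac{\Lambda''}{e^\Lambda-1}
-\frac{e^\Lambda(\Lambda')^2}{(e^\Lambda-1)^2}
=\frac{\pi^2}3\delta\varepsilon(1+o(1))+O(\varepsilon^3+\delta^2).
\]
This is positive and of exact order $\varepsilon^{5/2}$.

Finally, let $d_j=a_n(j)^2-a_n(j-1)a_n(j+1)$. By \eqref{eq:F1}, we have
$d_{m+u}=D(u)(1+O(\varepsilon^7))$ for $u=0,\pm1$. Hence
$d_m^2<d_{m-1}d_{m+1}$ for large $n$. The Desnanot--Jacobi identity
\[
a_n(m)\det\bigl(a_n(m+i-j)\bigr)_{0\le i,j\le2}=d_m^2-d_{m-1}d_{m+1}
\]
completes the proof.
\end{proof}

\end{document}
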